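\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Nilpotent residues and the proportionality principle of Hirzebruch-Mumford}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{SATZ}{Theorem}[subsection]
\newtheorem{LEMMA}[SATZ]{Lemma}
\newtheorem{PROP}[SATZ]{Proposition}
\newtheorem{KOR}[SATZ]{Corollary}
\theoremstyle{definition}
\newtheorem{BEM}[SATZ]{Remark}
\newtheoremstyle{bare}{}{}{\normalfont}{}{\bfseries}{.}{.5em}{\thmnumber{#2}}
\theoremstyle{bare}
\newtheorem{PAR}[SATZ]{}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
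\DeclareMathOperator{\tr}{tr}

\begin{document}

\maketitle

\section*{Abstract}

We prove the proportionality theorem of Hirzebruch and Mumford, in the axiomatic form due to H\"ormann, by two short algebraic computations: one with \v{C}ech cochains along a smooth divisor, and one with polynomials under the Weyl group. Of H\"ormann's four axioms the proof uses only unipotent monodromy in codimension one and the equality of dimensions implied by Torelli. Flatness and boundary vanishing are not needed.

\tableofcontents

\section{Introduction}

Let $M$ be a connected Shimura variety of neat level for a reductive group $P$, and let $\Mbar$ be a smooth toroidal compactification with boundary $D=\bigcup_i D_i$. It is linked to the compact dual $M^\vee$, a flag variety of $P$, by a diagram
\begin{equation}\label{DIA}
\Mbar \xleftarrow{\ \pi\ } B \xrightarrow{\ p\ } M^\vee
\end{equation}
consisting of a $P$-torsor $\pi$ and an equivariant map $p$. An equivariant vector bundle $\EE$ on $M^\vee$ can be pulled back along $p$ and descended along $\pi$. The result is the {\bf automorphic vector bundle} $\Xi^*\EE$.

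Hirzebruch \cite{Hir58} discovered for compact $M$ that the Chern numbers of $\Xi^*\EE$ are those of $\EE$ multiplied by a constant. Mumford \cite{Mum77} removed the compactness assumption by estimating singular Hermitian metrics near $D$. H\"ormann \cite[Theorem~4.2.1]{Hor} found an algebraic proof. It applies, over any field of characteristic zero, to ``abstract toroidal compactifications with automorphic data''. There $B$ carries a logarithmic connection, and four axioms are imposed: flatness (F), Torelli (T), unipotent monodromy (M), and boundary vanishing (B). His proof constructs an Abelian category of Fourier-Jacobi data, glues sheaves from the formal completions along all strata, lifts jet bundles to this category, and computes an Ext-group in it. Wedhorn and Ziegler \cite[Corollary~7.21]{WZ} gave another algebraic proof for Shimura varieties of Hodge type, using integral models and $G$-zips in characteristic $p$.

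In this article we give a direct proof of H\"ormann's theorem. Our only hypothesis on the connection is the part of (M) which concerns divisors:
\begin{itemize}
\item[(N)] over each $D_i$ the structure group of $B$ reduces to a subgroup $P_i$, and the residue lies in the Lie algebra of a normal unipotent subgroup of $P_i$ (\ref{AXIOMN}).
\end{itemize}

\vspace{0.2cm}

{\bf Theorem \ref{MAIN}.} {\em Consider a diagram (\ref{DIA}) as in \ref{SETUP}, with $\dim \Mbar=\dim M^\vee=n$. If $B$ has a logarithmic connection satisfying (N), then for some $c\in\Q$ we have
\[ \deg F(c_1(\Xi^*\EE),\dots,c_n(\Xi^*\EE)) = c\cdot \deg F(c_1(\EE),\dots,c_n(\EE)) \]
whenever $\EE$ is a $P$-equivariant vector bundle on $M^\vee$ and $F\in\Q[c_1,\dots,c_n]$ is homogeneous of degree $n$.}

\vspace{0.3cm}

The proof runs as follows. By the splitting principle the two sides are values of two linear forms $\ell$ and $\ell^\vee$. Both are defined on the polynomials of degree $r$ in the characters of a maximal torus, where $r$ is the number of positive roots. They vanish on the ideal $I$ generated by the power sums of the weights of representations of $P$. For $\ell$ this comes down to the fact that a strictly triangular matrix times a triangular one has trace zero (Proposition~\ref{VANISH}). But $I$ has codimension one in degree $r$ (Lemma~\ref{TOP}), so $\ell$ is a multiple of $\ell^\vee$.

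The plan of deducing proportionality from the vanishing of the characteristic classes of $B$ is not new. It underlies \cite{WZ} and van der Geer's treatment of the Siegel case \cite[Theorem~6.1]{vdG}, cf.\@ also Esnault and Harris \cite[\S1.1]{EH}. For compact $M$ it is explained by Feng, Yun and Zhang \cite[\S1.1]{FYZ}, who combine Chern-Weil theory with Borel's presentation \cite{Borel} of the cohomology ring of $M^\vee$. For non-compact $M$ one can replace Chern-Weil theory by the formula of Esnault and Viehweg \cite[Appendix~B]{EV} (cf.\@ also Ohtsuki \cite{Oht}), which expresses the Chern classes of a flat logarithmic connection by products of residues on the multiple intersections of the $D_i$. Alternatively one can use Deligne's $C^\infty$-connection, patched from local normal forms along all strata (cf.\@ \cite{IS}). We have not seen this combination written out, but we regard it as known, and it is the shortest earlier route that we are aware of.

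Our simplification is that neither of its two inputs is required. For the vanishing we write only {\em one} factor of a power of the Atiyah class in terms of residues. The computation then involves a single smooth divisor at a time, so intersections of boundary components, commutation of residues, and flatness never come up. It joins two old observations: the Atiyah class is the coboundary of the residue \cite[Appendix~B]{EV}, and on a curve it pairs to zero with nilpotent endomorphisms \cite[Proposition~18]{Atiyah}. Borel's theorem is replaced by Lemma~\ref{TOP}, so that nothing has to be known about the cohomology of $M^\vee$ or of classifying spaces. This lemma is classical. The elementary argument that we give for it goes back, as far as we know, to Steinberg \cite{Ste}, and the operator used in it is the divided difference of \cite{BGG, Dem}.

Apart from the formal properties of Chern classes, recalled in \ref{ATIYAH}, we use only the basic theory of roots and highest weights. From \cite{Hor} we take only definitions.

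\section*{Notation}

The base field $k$ has characteristic zero. Representations are algebraic and of finite dimension. For a right $G$-torsor $C$ and a representation $V$ of $G$, the associated vector bundle is written $C\times^G V$. The variable $c_i$ has degree $i$. Chern classes are taken in the rational Chow ring, and $\deg$ is the degree of a zero-cycle. The \v{C}ech differential is denoted by $\delta$.

\section{Automorphic data}

\subsection{Torsors with logarithmic connection}

\begin{PAR}\label{SETUP}
Let $\Mbar$ be a smooth proper $k$-scheme of pure dimension $n$, and let $D$ be a (possibly empty) divisor with strict normal crossings and components $D_i$. Let $P$ be a reductive group, with identity component $P^0$. Let $M^\vee$ be a {\bf flag variety} of $P$, i.e.\@ a projective variety with a right $P$-action which is homogeneous under $P^0$ over $\overline{k}$. Suppose given a right $P$-torsor $\pi: B\to\Mbar$ and a $P$-equivariant morphism $p: B\to M^\vee$. For a $P$-equivariant vector bundle $\EE$ on $M^\vee$ we denote by $\Xi^*\EE$ the descent of $p^*\EE$ to $\Mbar$.
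\end{PAR}

\begin{PAR}\label{AXIOMN}
A {\bf logarithmic connection} on $B$ is a $P$-equivariant splitting of
\[ 0\to \OO_B\otimes\Lie(P)\to T_B(\log)\to \pi^*T_{\Mbar}(\log)\to 0. \]
We do not assume it to be flat. If $x_i$ is a local equation of $\pi^{-1}D_i$, the vertical component of $x_i\frac{\partial}{\partial x_i}$ restricts to a well-defined equivariant map $\Res_i:\pi^{-1}D_i\to\Lie(P)$, the {\bf residue}. For each representation $V$ of $P$ the bundle $\VV=B\times^PV$ inherits a connection $\nabla:\VV\to\Omega^1(\log D)\otimes\VV$. Its residue $N_i\in\End(\VV|_{D_i})$ is given by the action of $\Res_i$ on $V$. We consider the following condition:
\begin{itemize}
\item[(N)] For each $i$ there are a closed subgroup $P_i\subset P$, a normal unipotent subgroup $U_i\subset P_i$, and a $P_i$-subtorsor $B_i\subset\pi^{-1}D_i$ over $D_i$, such that $\Res_i$ maps $B_i$ into $\Lie(U_i)$.
\end{itemize}
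\end{PAR}

\subsection{Automorphic data on toroidal compactifications}

\begin{PAR}\label{HORMANN}
We recall as much of H\"ormann's definitions \cite[\S3.1]{Hor} as we need. Automorphic data with logarithmic connection assign to each stratum $Y$ of $(\Mbar,D)$ a linear algebraic group $P_Y$ and a $P_Y$-torsor $B_Y$ with logarithmic connection on the formal completion of $\Mbar$ along $\overline{Y}$. In the situation of his proportionality theorem, the open stratum $M$ gives data $P=P_M$, $B=B_M$ and $p:B\to M^\vee$ as in \ref{SETUP}\footnote{In that theorem $P_M$ is reductive. It is also understood that $\Mbar$ is proper and that $M^\vee$ is geometrically connected: the Chern numbers are read off in $H^n(\Mbar,\omega)\cong k$ and $H^n(M^\vee,\omega)\cong k$.}. For any other stratum, $P_Y$ is a closed subgroup of $P$, and there is a $P_Y$-equivariant map $B_Y\to B$ over $\Mbar$ which respects the connections. The two axioms relevant to us contain the following statements \cite[3.1.9, 3.1.6]{Hor}:
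\begin{itemize}
\item[(T)] The horizontal subbundle of $T_B(\log)$ is a complement to the kernel of $T_B(\log)\to p^*T_{M^\vee}$.
\item[(M)] For $Y\subset D_i$, the residue along $D_i$ of the connection on $B_Y$ takes its values over $\overline{Y}$ in the Lie algebra of a normal subgroup $U^{(i)}\cong\mathbb{G}_a$ of $P_Y$.
\end{itemize}
\end{PAR}

\begin{LEMMA}\label{AXIOMS}
Axiom (T) implies $\dim M^\vee=n$, and axiom (M) implies (N).
\end{LEMMA}
\begin{proof}
As $M^\vee$ is homogeneous, already $\OO_B\otimes\Lie(P)$ surjects onto $p^*T_{M^\vee}$. Hence (T) gives $\pi^*T_{\Mbar}(\log)\cong p^*T_{M^\vee}$, and we compare ranks. For (N), let $Y$ be the stratum with $\overline{Y}=D_i$ and take $P_i=P_Y$, $U_i=U^{(i)}$ and $B_i=B_Y|_{D_i}$.
\end{proof}

\section{Hirzebruch-Mumford proportionality}

\subsection{Chern classes}

\begin{PAR}\label{ATIYAH}
Let $\VV$ be a vector bundle on a smooth separated $k$-scheme $X$. Choose regular connections $\nabla_\alpha$ on the members $X_\alpha$ of an affine open covering, for instance those defined by local frames. The cocycle $\nabla_\beta-\nabla_\alpha$ represents the {\bf Atiyah class}
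\[ a(\VV)\in H^1(X,\Omega^1\otimes\End\VV), \]
which is independent of the choices and commutes with pull-back \cite{Atiyah}. The cup product for the sheaf of algebras $\Omega^\bullet\otimes\End\VV$ yields elements $\tr(a(\VV)^m)$ of the commutative ring $\bigoplus_m H^m(X,\Omega^m)$.

If $\VV$ is filtered by subbundles, then frames adapted to the filtration give a cocycle which preserves it. In particular, if the graded pieces are line bundles $L_j$, then
\begin{equation}\label{SPLIT}
\tr(a(\VV)^m)=\sum_j a(L_j)^m .
\end{equation}
For a line bundle $L$, the class $a(L)$ is up to sign its first Chern class in Hodge cohomology. Thus it is additive in $L$, and if $X$ is proper of pure dimension $r$, the suitably normalized trace map $H^r(X,\Omega^r)\to k$ sends $a(L_1)\cdots a(L_r)$ to $\deg(c_1(L_1)\cdots c_1(L_r))$, cf.\@ \cite{Atiyah, Gro}.
\end{PAR}

\begin{PROP}\label{VANISH}
Let $\VV$ be a vector bundle on $\Mbar$ with a connection $\nabla:\VV\to\Omega^1(\log D)\otimes\VV$. Suppose that each $\VV|_{D_i}$ has a finite filtration by subbundles such that the residue $N_i$ preserves it and is zero on the graded pieces. Then $\tr(a(\VV)^m)=0$ for all $m\ge1$.
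\end{PROP}
\begin{proof}
If $D=\emptyset$ we can take $\nabla_\alpha=\nabla$, so that $a(\VV)=0$. Otherwise $\Omega^1(\log D)=\sum_i\Omega^1(\log D_i)$, and since $X_\alpha$ is affine we can write
\[ \nabla_\alpha-\nabla=\sum_i\theta_{i,\alpha},\qquad \theta_{i,\alpha}\in H^0(X_\alpha,\Omega^1(\log D_i)\otimes\End\VV). \]
The residue of $\theta_{i,\alpha}$ along $D_i$ is $-N_i$ for every $\alpha$. Therefore the cocycle $\delta\theta_i$ has no poles. It defines a class $a_i\in H^1(\Mbar,\Omega^1\otimes\End\VV)$, and $a(\VV)=\sum_ia_i$. It suffices to show that $\tr(a_i\, a(\VV)^{m-1})=0$ for each $i$.

Fix $i$. After refining the covering, choose local frames of $\VV$ whose restrictions to $D_i$ are adapted to the given filtration. They define another cocycle $b$ representing $a(\VV)$, whose pull-back $\overline{b}$ to $D_i$ preserves the filtration. Consider the $(m-1)$-cochain
\[ \eta=\tr(\theta_i\cup b^{m-1}), \]
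which has values in the middle term of the residue sequence
\[ 0\to\Omega^m_{\Mbar}\to\Omega^m_{\Mbar}(\log D_i)\to\Omega^{m-1}_{D_i}\to0 . \]
Its residue is $-\tr(N_i\,\overline{b}{}^{\,m-1})$. This is zero, because $N_i\,\overline{b}{}^{\,m-1}$ preserves the filtration and is zero on the graded pieces. Hence $\eta$ has values in $\Omega^m_{\Mbar}$. Its coboundary is $\delta\eta=\tr(\delta\theta_i\cup b^{m-1})$, which represents $\tr(a_i\, a(\VV)^{m-1})$. So this class vanishes.
\end{proof}

\subsection{Proportionality}

\begin{SATZ}[Hirzebruch-Mumford proportionality]\label{MAIN}
Consider a diagram (\ref{DIA}) as in \ref{SETUP}, with $\dim \Mbar=\dim M^\vee=n$. If $B$ has a logarithmic connection satisfying (N), then for some $c\in\Q$ we have
\[ \deg F(c_1(\Xi^*\EE),\dots,c_n(\Xi^*\EE)) = c\cdot \deg F(c_1(\EE),\dots,c_n(\EE)) \]
whenever $\EE$ is a $P$-equivariant vector bundle on $M^\vee$ and $F\in\Q[c_1,\dots,c_n]$ is homogeneous of degree $n$.
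\end{SATZ}

\begin{proof}
Chern numbers are unchanged by field extension, so we may assume that $k=\overline{k}$. We may also assume that $P$ is connected, by regarding $B$ as a $P^0$-torsor over the finite \'etale covering $B/P^0$ of $\Mbar$. This multiplies the left hand side by $[P:P^0]$ and preserves (N)\footnote{For $g\in P(k)$ the translate $B_ig$ is a torsor under $g^{-1}P_ig\cap P^0$ over an open and closed part of the preimage of $D_i$, and these parts cover the preimage. On $B_ig$ the residue lies in the Lie algebra of $g^{-1}U_ig$. This group is contained in $P^0$, since unipotent groups are connected in characteristic zero.}.

\medskip
STEP 1: {\em Two linear forms.} Choose $x\in M^\vee(k)$, with stabilizer $Q$, and a maximal torus $T$ and a Borel subgroup $R$ of $P$ with $T\subset R\subset Q$. Both
\[ C:=p^{-1}(x)\to\Mbar \qquad\text{and}\qquad P\to M^\vee,\ g\mapsto xg^{-1}, \]
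are right $Q$-torsors, and we have $\Xi^*\EE=C\times^QE$ and $\EE=P\times^QE$ for the representation $E=\EE_x$ of $Q$. Dividing by $R$ we get smooth proper morphisms
\[ Z:=C/R\to\Mbar,\qquad Z^\vee:=P/R\to M^\vee, \]
both with fiber $Q/R$. Hence $Z$ has the same dimension as $P/R$, namely the number $r$ of positive roots.

A character $\lambda\in X^*(T)=X^*(R)$ defines an associated line bundle on $Z$ and one on $Z^\vee$. We call both $L_\lambda$. Let $S=\bigoplus_m S_m$ be the graded ring $\Sym(X^*(T)\otimes\Q)$. The rule
\[ \lambda_1\cdots\lambda_r\mapsto\deg\bigl(c_1(L_{\lambda_1})\cdots c_1(L_{\lambda_r})\bigr), \]
applied on $Z$ and on $Z^\vee$ respectively, defines linear forms $\ell,\ell^\vee:S_r\to\Q$.

Any representation of $Q$ has a complete $R$-stable flag. Consequently:
\begin{itemize}
\item[$(*)$] For a representation of $Q$ with weights $\mu_j$, counted with multiplicity, the pull-back of the associated bundle to $Z$, resp.\@ $Z^\vee$, has a filtration with graded pieces $L_{\mu_j}$.
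\end{itemize}

STEP 2: {\em The two forms are proportional.} For a representation $V$ of $P$ with weights $\mu_j$ put $s_m(V)=\sum_j\mu_j^m\in S_m$. Let $I\subset S$ be the ideal generated by the $s_m(V)$ for all $V$ and all $m\ge1$. We claim that $\ell$ and $\ell^\vee$ vanish on $I_r$.

Let $\VV=C\times^QV=B\times^PV$ and $\mathfrak{u}_i=\Lie(U_i)$. The subspaces $V\supset\mathfrak{u}_iV\supset\mathfrak{u}_i^2V\supset\cdots$ are $P_i$-stable because $U_i$ is normal, and they reach zero because $U_i$ is unipotent. They define a filtration of $\VV|_{D_i}=B_i\times^{P_i}V$ by subbundles, and by (N) the residue maps each step into the next. Proposition~\ref{VANISH} gives $\tr(a(\VV)^m)=0$. By $(*)$ and (\ref{SPLIT}), the ring homomorphism
\[ S\to\bigoplus_mH^m(Z,\Omega^m),\qquad\lambda\mapsto a(L_\lambda), \]
sends $s_m(V)$ to the pull-back of $\tr(a(\VV)^m)$, so it kills $I$. By \ref{ATIYAH} the form $\ell$ factors through it, whence $\ell(I_r)=0$. The same argument applies to $\ell^\vee$, because the bundle $P\times^QV$ is trivial.

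Fix a character $\lambda$ such that $L_\lambda$ is ample on $P/R$. Then $\ell^\vee(\lambda^r)>0$, so $\ell^\vee\ne0$. By Lemma~\ref{TOP} below, $S_r/I_r$ is one-dimensional. Therefore $\ell=c\cdot\ell^\vee$ for some $c\in\Q$.

\medskip
STEP 3: {\em Chern numbers.} Given $\EE$ and $F$, let $f\in S_n$ be obtained from $F$ by substituting for $c_i$ the $i$-th elementary symmetric function of the weights of $E$. On every fiber of $Z\to\Mbar$ and of $Z^\vee\to M^\vee$, the top self-intersection number of $L_\lambda$ is the one it has on $Q/R$, say $e>0$. By $(*)$ and the projection formula,
\begin{align*}
\ell(f\lambda^{r-n})&=e\cdot\deg F(c_1(\Xi^*\EE),\dots,c_n(\Xi^*\EE)),\\
\ell^\vee(f\lambda^{r-n})&=e\cdot\deg F(c_1(\EE),\dots,c_n(\EE)).
\end{align*}
Since $\ell=c\cdot\ell^\vee$, this proves the theorem.
\end{proof}

\begin{LEMMA}\label{TOP}
With $S$, $I$ and $r$ as in the preceding proof, $\dim_\Q(S_r/I_r)=1$.
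\end{LEMMA}
\begin{proof}
Let $W$ be the Weyl group. The generators of $I$ are $W$-invariant. Conversely, $I$ contains $S_m^W$ for all $m\ge1$. Indeed, $S_m$ is spanned by the $m$-th powers of characters of $T$, so $S_m^W$ is spanned by the sums $\sum_{\mu\in W\nu}\mu^m$ with $\nu$ dominant. If $V$ is irreducible of highest weight $\nu$, this sum differs from $s_m(V)$ by a combination of the corresponding sums for smaller dominant weights. So it lies in $I$ by induction.

Each $\mu\in S_1$ is a zero of $\prod_{w\in W}(t-w\mu)$, and therefore $\mu^{|W|}\in I$. Hence $S/I$ has finite dimension, and there is a largest $d\ge 0$ with $S_d\ne I_d$. Take any $f\in S_d\setminus I_d$. For a root $\gamma$ with reflection $\sigma$, the operator $\partial(g)=(g-\sigma g)/\gamma$ on $S$ is $S^W$-linear, so it preserves $I$. We have $\gamma f\in I$ by maximality of $d$, and thus
\[ f+\sigma f=\partial(\gamma f)\in I. \]
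As the reflections generate $W$, it follows that $f$ is congruent modulo $I$ to the anti-invariant element $h=\frac1{|W|}\sum_w\det(w)\,wf$. Every root divides $h$, since $2h=\gamma\,\partial(h)$. Hence $h=g\Delta$, where $\Delta\in S_r$ is the product of the positive roots. As $\Delta$ is anti-invariant too, $g$ is a homogeneous invariant. It must be a constant, because $f\notin I$. Thus $d=r$, and $\Delta$ spans $S_r/I_r\neq 0$.
\end{proof}

\begin{KOR}[{\cite[Theorem~4.2.1]{Hor}}]
The conclusion of Theorem~\ref{MAIN} holds for all automorphic data with logarithmic connection on an $n$-dimensional abstract toroidal compactification for which $P_M$ is reductive and (T) and (M) are satisfied. In particular it holds under the axioms (F, T, M, B).
\end{KOR}
\begin{proof}
Combine Lemma~\ref{AXIOMS} and Theorem~\ref{MAIN}.
\end{proof}

\subsection{Complements}

The following remarks were not used above.

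\begin{BEM}
Step 3 applies equally, with the same constant, to polynomials in the Chern classes of several bundles. Under (T) we have $\Xi^*T_{M^\vee}=T_{\Mbar}(\log)$, so $c=\deg c_n(T_{\Mbar}(\log))/\deg c_n(T_{M^\vee})$.
\end{BEM}

\begin{BEM}
In Theorem~\ref{MAIN} it is enough that the $\Res_i$ take nilpotent values. For this we extend Proposition~\ref{VANISH} to arbitrary nilpotent $N_i$. Let $b$ be any cocycle representing $a(\VV)$. It suffices that the residue of $\eta$ be a coboundary $\delta\zeta$ on $D_i$, for then we can lift $\zeta$ to a cochain $\widetilde\zeta$ with values in $\Omega^m(\log D_i)$ and replace $\eta$ by $\eta-\delta\widetilde\zeta$. Now on the smooth variety $D_i$ every coherent sheaf $\FF$ is a perfect complex. So it has an Atiyah class, natural in $\FF$, and a trace, invariant under cyclic permutation of morphisms (cf.\@ \cite[\S10.1]{HL}). Factoring an endomorphism $N$ of $\FF$ as $\FF\to N\FF\to\FF$ we get
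\[ \tr\bigl(N\,a(\FF)^{m-1}\bigr)=\tr\bigl(N|_{N\FF}\;a(N\FF)^{m-1}\bigr). \]
If $N$ is nilpotent, iteration shows that this class is zero. Apply this to $\FF=\VV|_{D_i}$ and $N=N_i$.
\end{BEM}

\begin{BEM}
Some condition on the residues is necessary. Let $\Mbar=M^\vee=\mathbb{P}^1$, $D=\{\infty\}$ and $P=\GL_2$. Let $B$ be the frame bundle of $\OO\oplus\OO(D)$, with the flat logarithmic connection given by the exterior derivative, and let $p$ be defined by the first summand. The bundle $\EE=\OO_{M^\vee}\otimes\det$ has degree $0$, whereas $\Xi^*\EE=\OO(D)$ has degree $1$.
\end{BEM}

\end{document}
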